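# On the Extrapolation of the Kubo-Greenwood Equation from Cells Smaller than the Mean Free Path

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kubo-Greenwood equation is usually evaluated in a periodic cell with broadened delta functions. Bulanchuk proposed to remove the broadening by a Drude fit, and observed fast convergence in very small cells. We show that, in cells much smaller than the mean free path, this fit approaches a value strictly below the bulk conductivity, and that the ratio of the two can be arbitrarily large. We replace the fit by one linear equation for the momentum transition matrix of the cell. The new procedure assumes no line shape and uses the same eigenvectors. For a class of three-dimensional tight-binding models, including weak disorder and dilute strong impurities, we prove that it reproduces the DC plateau of the infinite system. A cell of side $L$ contributes a relative error $O(\log^2L/L)$, however long the mean free path is.

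## 1. Introduction

The question behind this work is how large a periodic cell must be before the DC conductivity of a disordered metal can be read from it. With Lorentzian broadening $\eta$, the Kubo-Greenwood formula [1, 2] for a cube of side $L$ is

$$
\sigma_L(\eta)=-\frac1{L^3}\,\mathbb E\sum_{mn}\frac{f(E_m)-f(E_n)}{E_m-E_n}\,|j_{mn}|^2\,\frac{\eta}{\eta^2+(E_m-E_n)^2}. \tag{1}
$$

Here $E_n$ are the one-electron energies, $f$ is the Fermi function, $j$ is the velocity operator, and $\mathbb E$ is the disorder average. The macroscopic value is obtained by forming $\sigma(\eta)=\lim_{L\to\infty}\sigma_L(\eta)$ and then lowering $\eta$ below the scattering rate.

In a small cell, Eq. (1) depends strongly on the broadening [3]. Prodan [4] proved that periodic approximations converge exponentially in $L$ at fixed $\eta$. The decay rate in such bounds vanishes with $\eta$, so the cell needed to resolve the Drude peak grows with the mean free path.

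Bulanchuk [5] suggested a way around this cost. One evaluates Eq. (1) at a large broadening, for which a small cell suffices, and extrapolates to $\eta=0$ assuming a Drude peak. His evidence was numerical and heuristic. Later proposals include a scalar memory function [6] and an extrapolation in the inverse radius of a local cluster [7]. To our knowledge, none of these schemes has a proved error bound.

In this paper we introduce a matrix extrapolation and prove such a bound (Theorem 1). The cell size required for a given accuracy is independent of the mean free path. We also identify the limit of the Drude-based extrapolation in the same regime, and show that it has a systematic error (Theorem 4). Our reference value is the exact infinite-volume $\sigma(\eta)$, at broadenings that are a vanishing fraction of the scattering rate as the disorder decreases. We call this range the DC plateau. The limit $\eta\to0$ at fixed disorder is not treated.

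Several ingredients have a history. Keeping all momentum occupations as slow variables is the idea of the memory matrix [8, 9]. That a single slow variable gives a lower bound is Kohler's variational principle [9, 10]. The proof also passes through a Boltzmann limit. Such limits are known for weak coupling [11–13] and for low density in the continuum [14], and longer time scales have been reached for weak on-site disorder [15, 16]. We need a lattice version that is uniform over weak and dilute scatterers of finite range, so we prove one.

Section 2 fixes the model. Section 3 describes the method and states its error bound. Section 4 compares it with the Drude fit, and Section 5 treats two examples. The longer proofs are in the appendices.

## 2. Summary of the model and the Kubo-Greenwood equation

### 2.1 Hamiltonian and disorder

We set $\hbar=e=1$. On $\mathbb Z^3$, or on a periodic cube of side $L$, let

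$$
H=H_0+U,\qquad U=\sum_xV_x .
$$

The clean part has dispersion $\varepsilon_k=-2\sum_i\cos k_i$ and velocity $v(k)=2\sin k_1$. Fix a finite box $\Lambda$ and a random real symmetric matrix $V$ on $\Lambda$. The $V_x$ are independent copies of $V$, translated to $\Lambda+x$. The velocity operator is $j=v+\sum_xi[V_x,X_1]$, where $X_1$ is the first coordinate.

The disorder is measured by

$$
\gamma=\mathbb E\|V\|^2>0,\qquad \lambda=\log(1/\gamma).
$$

The scattering rate is of order $\gamma$, and the mean free path is of order $1/\gamma$.

For a matrix $B$ on $\Lambda$ write $B(k',k)=\sum_{a,b}e^{-ik'a}B_{ab}e^{ikb}$. Let $m(z)$ be the block of $G_0(z)=(H_0-z)^{-1}$ on $\Lambda\subset\mathbb Z^3$, and let $m(E)=m(E+i0)$. The $T$-matrix of one scatterer and its mean square are

$$
\theta_E=-V\,(1+m(E)V)^{-1},\qquad S_E(k,k')=\mathbb E|\theta_E(k',k)|^2 .
$$

We assume that, for some constant $K$:

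- **(H1)** $\mathbb EV=0$, $\|V\|\le K$, and the law of $V$ is invariant under inversion of $\Lambda$ about its centre.
- **(H2)** $\|(1+m(E)V)^{-1}\|\le K$ almost surely for $|E|\le6$.
- **(H3)** $S_E(k,k')\ge\gamma/K$ for $|E|\le6$ and all $k,k'$.

Thus a single scatterer has no singular resonance in the band, and no scattering channel is closed. A scatterer need not be weak.

The temperature $T>0$ and the chemical potential $\mu$ are fixed. Constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $K,\Lambda,T,\mu$.

### 2.2 Operator form

Let $\tau$ be the disorder-averaged trace per site. Put $\langle X,X'\rangle=\tau(X^*X')$ and $\|X\|_\tau^2=\langle X,X\rangle$. A function of $k$ is identified with a translation-invariant operator. For such functions $\tau$ is the average over the momentum grid of the cell, or the normalized integral $\int dk$ in infinite volume.

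In the eigenbasis of $H$ define

$$
Y_{mn}=-\frac{f(E_m)-f(E_n)}{E_m-E_n}\,j_{mn},
$$

with the quotient read as $f'$ at equal energies. Define also

$$
\mathcal D_\eta X=\frac\eta2\int_{-\infty}^\infty e^{-\eta|t|}e^{-itH}Xe^{itH}\,dt .
$$

This map multiplies $X_{mn}$ by $\eta^2/(\eta^2+(E_m-E_n)^2)$. Hence $0\le\mathcal D_\eta\le1$, and Eq. (1) becomes

$$
\eta\,\sigma_L(\eta)=\langle j,\mathcal D_\eta Y\rangle. \tag{2}
$$

The limit $L\to\infty$ exists and is given by the same expression on $\mathbb Z^3$. Indeed, the continuous function of $(E_m,E_n)$ in Eq. (1) can be approximated uniformly by polynomials, and each $\tau(H^ajH^bj)$ equals its infinite-volume value for large $L$.

Without disorder, $Y$ equals $u(k)=w(\varepsilon_k)v(k)$, where $w=-f'>0$. In any volume,

$$
\|j-v\|_\tau+\|Y-u\|_\tau\lesssim\gamma^{1/2}. \tag{3}
$$

To see this, note that independence and (H1) give $\|U\|_\tau+\|j-v\|_\tau\lesssim\gamma^{1/2}$. On a fixed interval containing the spectra, write $f(E)=\int\hat f(t)e^{itE}dt$ with $\hat f$ a Schwartz function. Then

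$$
Y=-\int dt\,it\hat f(t)\int_0^1ds\,e^{istH}je^{i(1-s)tH},
$$

which also defines $Y$ in infinite volume. Duhamel's bound $\|e^{itH}-e^{itH_0}\|_\tau\le|t|\,\|U\|_\tau$ now gives Eq. (3).

## 3. Formulation of the method

### 3.1 Matrix extrapolation

We write $h$ for the large broadening used in the cell, and keep $\eta$ for the small broadening of interest. With $|k\rangle$ the normalized plane waves of the cell, compute

$$
P(k,k')=\mathbb E\sum_{mn}\frac{h^2\,\langle k'|m\rangle\langle m|k\rangle\langle k|n\rangle\langle n|k'\rangle}{h^2+(E_m-E_n)^2},\qquad
b(k)=\mathbb E\langle k|\mathcal D_hY|k\rangle . \tag{4}
$$

The entry $P(k,k')$ is the probability of going from $k$ to $k'$ in an exponentially distributed time of mean $1/h$. The matrix $P$ is symmetric and stochastic, and it commutes with $k\mapsto-k$. The vector $b$ is the momentum-resolved response to the field.

Put $Q=h(1-P)$. Solve for an odd function $\psi$, and define the estimate:

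$$
(\eta+Q)\psi=v,\qquad \hat\sigma(\eta)=\frac1{L^3}\sum_kb(k)\psi(k). \tag{5}
$$

The DC estimate is $\hat\sigma(0)$. It involves neither $\gamma$ nor the $T$-matrix.

To see the relation to [5], suppose that the disorder is on-site and that the current has one relaxation time $B$. Then $Pv=\frac{Bh}{1+Bh}v$, and Eq. (5) gives $\hat\sigma(0)=(1+Bh)\sigma_L(h)$. This is Bulanchuk's Lorentzian extrapolation formula. Equation (5) keeps all the relaxation modes.

**Theorem 1.** *Assume (H1)–(H3). There are constants $h_0,C_1,C>0$ with the following property. Suppose that*

$$
\gamma^{1/8}\le h\le h_0,\qquad L\ge C_1h^{-1}\log(1/h). \tag{6}
$$

*Then Eq. (5) has a unique odd solution for $0\le\eta\le\gamma$. For $\gamma/\sqrt\lambda\le\eta\le\gamma$,*

$$
\left|\frac{\hat\sigma(\eta)}{\sigma(\eta)}-1\right|\le C\Big(h\log\frac1h+e^{-\lambda^{1/3}}\Big), \tag{7}
$$

$$
\left|\frac{\hat\sigma(0)}{\sigma(\eta)}-1\right|\le C\Big(h\log\frac1h+\frac\eta\gamma\Big). \tag{8}
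$$

Condition (6) puts no lower bound on $\gamma$. Take $L$ large, $h=C_1\log L/L$ and $\eta=\gamma/\sqrt\lambda$. Then Eq. (8) gives the relative error

$$
C\left(\frac{\log^2L}{L}+\frac1{\sqrt{\log(1/\gamma)}}\right)\qquad\text{for all }\gamma\le h^8 .
$$

One fixed cell therefore serves for arbitrarily long mean free paths.

The proof compares both conductivities with a third one. Define

$$
(\mathcal C_E\chi)(k)=2\pi\int dk'\,\delta(\varepsilon_{k'}-E)\,S_E(k,k')\,[\chi(k)-\chi(k')],
$$

and set

$$
(\mathcal C\chi)(k)=(\mathcal C_{\varepsilon_k}\chi)(k),\qquad \sigma_B(\eta)=\int dk\,u\,(\eta+\mathcal C)^{-1}v .
$$

Appendix A shows that, for $0\le\eta\le\gamma$,

$$
\sigma_B(\eta)\asymp\gamma^{-1},\qquad|\sigma_B(\eta)-\sigma_B(0)|\lesssim\eta/\gamma^2 . \tag{9}
$$

**Proposition 2 (the cell).** *Under (6), for $0\le\eta\le\gamma$, the odd solution in Eq. (5) exists and is unique, and $|\hat\sigma(\eta)-\sigma_B(\eta)|\lesssim\gamma^{-1}h\log(1/h)$.*

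**Proposition 3 (the bulk).** *For sufficiently small $\gamma$ and $\gamma/\sqrt\lambda\le\eta\le\gamma$, one has $|\sigma(\eta)-\sigma_B(\eta)|\lesssim\gamma^{-1}e^{-\lambda^{1/3}}$.*

These are proved in Appendices B and C. Together with Eq. (9) they give Theorem 1, since $e^{-\lambda^{1/3}}\lesssim\eta/\gamma$ in the stated range.

### 3.2 Averaging over disorder

Suppose that $\mathbb E$ in Eq. (4) is replaced by the mean over $n$ independent cells, giving $\hat P,\hat Q,\hat b$. The matrix $\hat P$ has the same symmetries as $P$. Appendix B then applies provided that

$$
\|\hat Q-Q\|_{\infty\to\infty}\le\gamma h^{3/2},\qquad\|\hat b-\hat Pu\|_\tau\le h .
$$

In one sample, $|\langle k'|e^{-itH}|k\rangle|\le|t|\,\|U\|$ for $k'\ne k$, and $\|U\|\le|\Lambda|\max_x\|V_x\|$. Each off-diagonal entry of $\hat Q$ therefore has variance at most $CL^3h^{-2}\mathbb E\|V\|^4/n$. By Cauchy-Schwarz, Markov's inequality and Eq. (3), the two conditions hold except with probability

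$$
CL^{12}h^{-5}\,\frac{\mathbb E\|V\|^4}{n\gamma^2}+Ch^6 .
$$

The powers are crude. They do show that for weak disorder, where $\mathbb E\|V\|^4\lesssim\gamma^2$, the number of samples is also independent of the mean free path.

## 4. Method comparison

For Lorentzian broadening, the procedure of [5] fits $\sigma_L(h)=A/(1+Bh)$ at the two points $h$ and $5h/4$. Its DC estimate $A$ is given by

$$
\frac1A=\frac5{\sigma_L(h)}-\frac4{\sigma_L(5h/4)}. \tag{10}
$$

Write $(\chi,\chi')_w=\int dk\,w(\varepsilon_k)\chi\chi'$ and

$$
\sigma_D=\frac{(v,v)_w^2}{(v,\mathcal Cv)_w}.
$$

This is Kohler's variational value for the trial function $v$.

**Theorem 4.** *Under the assumptions of Theorem 1, $A=\sigma_D\,(1+O(h^{1/2}))$. Moreover $\sigma_D\le(1-c)\,\sigma_B(0)$, with $c>0$ independent of $L$, $h$ and $\gamma$.*

*Proof.* Put $D=\langle j,Y\rangle$, which does not depend on $h$, and $\Delta_h=h\langle j,(1-\mathcal D_h)Y\rangle$. Equation (2) gives $\sigma_L(h)=D/h-\Delta_h/h^2$. Equation (3) gives $D=(v,v)_w+O(h)$.

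On functions of $k$, the form $h(1-\mathcal D_h)$ equals $Q$, and $\|Q\|\lesssim\gamma$ by Eqs. (B.3) and (B.4). Cauchy-Schwarz for this positive form and Eq. (3) give $\Delta_h=\langle u,Qv\rangle+O(\gamma h^{1/2})$.

By Eqs. (B.4) and (B.6), $Qv$ may be replaced by $\mathcal Cv$ within the same error. The function $\mathcal Cv$ is $\frac12$-Hölder with constant $C\gamma$, by Appendix A, so the grid average may be replaced by the integral. Hence

$$
\frac1{\sigma_L(h)}=\frac hD+\frac{(v,\mathcal Cv)_w}{D^2}+O(\gamma h^{1/2}).
$$

The first term cancels in Eq. (10). Since $(v,\mathcal Cv)_w\asymp\gamma$ by Appendix A.3, the first claim follows.

For the second claim let $\psi_0=\mathcal C^{-1}v$ and $a=(v,v)_w/(v,\mathcal Cv)_w\asymp1/\gamma$. Since $0\le\mathcal C\le C\gamma$,

$$
\sigma_B(0)-\sigma_D=(\psi_0-av,\mathcal C(\psi_0-av))_w\ge\frac{c}{\gamma}\,(v-a\mathcal Cv,\,v-a\mathcal Cv)_w .
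$$

On the shell of energy $E$, the $L^2$ norm of $\mathcal C$ is at most $C\gamma\rho(E)$, where $\rho$ is the density of states. Since $\rho$ vanishes at the band edge, $\|a\mathcal C\|\le\frac12$ on a fixed energy interval next to the edge. That interval contributes at least $c/\gamma$, and Eq. (9) finishes the proof. ∎

The Drude estimate thus becomes independent of both the cell size and the fitting region, while staying below the bulk value. These two consistency checks cannot detect its error.

## 5. Applications

### 5.1 On-site disorder and strong impurities

Let $\Lambda=\{0\}$ and let $V$ be bounded and centred. Since $\operatorname{Im}m(E)=\pi\rho(E)>0$ for $|E|<6$, the factor $1+m(E)V$ can vanish in the band only at $E=\pm6$. This requires $|V|=1/|m(6)|\approx3.957$, by Watson's integral [18].

So (H2) holds whenever $|V|$ stays a fixed distance from this one value. Condition (H3) holds because $m$ is bounded.

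This includes both three-dimensional families studied in [5]:

- a uniform potential on a small interval;
- the impurity potential equal to $V_*(1-p)$ with small probability $p$ and to $-V_*p$ otherwise, for instance with $V_*=100$.

In the second case $\gamma=V_*^2p(1-p)$. Theorem 1 remains valid as $p\to0$ at fixed $L$, so the cell may be much smaller than the distance between impurities. Such insensitivity to the impurity spacing was observed numerically in [5].

On odd functions $\mathcal C$ is multiplication by

$$
\frac1{t_{\rm r}(E)}=2\pi\rho(E)\,\mathbb E\frac{V^2}{|1+m(E)V|^2}.
$$

Therefore $\sigma_B(0)/\sigma_D=\overline{t_{\rm r}}\cdot\overline{t_{\rm r}^{-1}}$, where the bar is the average with weight $wv^2$. This ratio tends to one as $T\to0$ with $\mu$ inside the band. That is consistent with the good performance of the Drude fit on these models.

### 5.2 Anisotropic scatterers

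Let $\Lambda=\{0,e_2\}$ and $\frac12\le a<1$. Take $V=\pm\omega|\phi\rangle\langle\phi|$, where $\phi$ is $\delta_0-a\delta_{e_2}$ or $\delta_{e_2}-a\delta_0$, and all four choices are equally likely. The rank-one formula for $\theta_E$ gives

$$
S_E(k,k')=s(E)\,g(k)g(k'),\qquad g(k)=1+a^2-2a\cos k_2,
$$

with $\omega^2/2\le s(E)\le2\omega^2$ for small $\omega$. Thus (H1)–(H3) hold, with $K$ depending on $a$.

Since $g$ is even, $\mathcal C$ acts on odd functions as multiplication by

$$
2\pi s(\varepsilon_k)\,g(k)\int dk'\,g(k')\,\delta(\varepsilon_{k'}-\varepsilon_k).
$$

We have $1-\cos k_2\le g\le4$ and $\int dk\,v^2/g=2/(1-a^2)$. With constants independent of $a$, it follows that

$$
\sigma_B(0)\ge\frac{c}{\omega^2(1-a^2)},\qquad\sigma_D\le\frac C{\omega^2}.
$$

Choose $a$ close to one, then $L$ large, then $\omega$ small. The Drude-based extrapolation underestimates the bulk conductivity by any prescribed factor. In the same cell, Eq. (5) has an arbitrarily small relative error.

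## 6. Summary and outlook

The procedure has three steps:

1. Diagonalize samples of the cell, and choose a broadening $h$ of order $\log L/L$.
2. Average the matrix $P$ and the vector $b$ of Eq. (4).
3. Solve Eq. (5) at $\eta=0$.

For sufficiently weak or dilute disorder, the result approximates the DC plateau of the infinite system with an error bound that does not deteriorate as the mean free path grows. It accounts for energy-dependent lifetimes, vertex corrections and repeated scattering from one impurity.

Two limitations remain. First, we have not computed the constants, and the restriction $\gamma\le h^8$ is only a sufficient condition. The theorem therefore does not certify the particular numbers in [5], and we have made no numerical tests. Second, we control $\sigma(\eta)$ only down to $\eta=\gamma/\sqrt{\log(1/\gamma)}$. A proof that the zero-broadening limit exists for the weak uniform potential, in an energy interval near the band edge, has recently been proposed [17]. We do not show that this limit agrees with the plateau.

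## Appendix A. The clean lattice and the collision operator

### A.1 Dependence on energy

The critical points of $\varepsilon$ are nondegenerate, with values in $\mathcal E=\{\pm2,\pm6\}$. For $t\ge1$, stationary phase [19] gives

$$
\int dk\,a(k)e^{-it\varepsilon_k}=t^{-3/2}\sum_{e\in\mathcal E}a_ee^{-ite}+O(\|a\|_{C^6}t^{-5/2}),\qquad|a_e|\lesssim\|a\|_\infty. \tag{A.1}
$$

Let $F_a(z)=\int dk\,a/(\varepsilon_k-z)$. It is $i$ times the Laplace transform of the left side of Eq. (A.1). So it is bounded and continuous for $\operatorname{Im}z\ge0$. For real $a$ we have $\operatorname{Im}F_a(E)=\pi\int dk\,a\,\delta(\varepsilon_k-E)$.

Differentiate the transform and use $|\int_1^\infty t^{-1/2}e^{it\zeta}dt|\lesssim|\zeta|^{-1/2}$. This gives $|F_a'(z)|\lesssim\|a\|_{C^6}\operatorname{dist}(z,\mathcal E)^{-1/2}$ on bounded sets. Integration along a segment shows that $F_a$ is $\frac12$-Hölder and that

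$$
|F_a(z)-F_a(E)|\lesssim\|a\|_{C^6}\,(|z-E|+h)\,\varpi(E),\qquad\varpi(E)=(\operatorname{dist}(E,\mathcal E)+h)^{-1/2}. \tag{A.2}
$$

The integral of $\varpi$ over the band is bounded uniformly in $h$.

The density of states $\rho$ is a convolution of three arcsine laws. It is continuous, positive inside the band, and satisfies $\rho(E)\asymp(6-|E|)^{1/2}$. In particular $|u(k)|+|v(k)|\lesssim\rho(\varepsilon_k)$.

### A.2 The $T$-matrix

If $\theta,\theta'$ are formed from the same $V$ and from $m,m'$, then

$$
\theta+V=-Vm\theta,\qquad\theta'-\theta=\theta'(m'-m)\theta,\qquad\operatorname{Im}\theta=\theta^*(\operatorname{Im}m)\theta. \tag{A.3}
$$

Fix $I=[-6-c_0,6+c_0]$ with $c_0$ small. By continuity of $m$, (H2) holds on $I$ with constant $2K$. Hence $\|\theta_E\|\lesssim\|V\|$ there, and the first identity gives $\|\mathbb E\theta_E\|\lesssim\gamma$.

The function $S_E$ is a trigonometric polynomial of bounded degree with coefficients $O(\gamma)$. By the second identity, these coefficients vary with $E$ by at most $C\gamma\|m(E)-m(E')\|$.

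Inversion symmetry gives $S_E(-k,-k')=S_E(k,k')$. Since $\theta_E$ is a symmetric matrix, $S_E$ is then symmetric in its arguments. So $\mathcal C$ is self-adjoint and nonnegative. It preserves parity and commutes with functions of energy.

Write $\mathcal C_E=\nu_E-\mathcal K_E$, where $\mathcal K_E$ is the integral operator and $\nu_E=\mathcal K_E1\asymp\gamma\rho(E)$. The third identity in Eq. (A.3) is the optical theorem,

$$
\nu_E(k)=2\operatorname{Im}\mathbb E\,\theta_E(k,k). \tag{A.4}
$$

### A.3 The Boltzmann solution

Split $S_E=\gamma/K+(S_E-\gamma/K)$. On odd functions this writes $\mathcal C_E$ as the constant $2\pi\gamma\rho(E)/K$ plus a collision operator with nonnegative symmetric rates. In particular $(v,\mathcal Cv)_w\asymp\gamma$.

For $|E|<6$, the Neumann series and the maximum principle give

$$
\|(\eta+\mathcal C_E)^{-1}\chi\|_\infty\lesssim\frac{\|\chi\|_\infty}{\gamma\rho(E)}\qquad(\chi\text{ odd}). \tag{A.5}
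$$

This holds on the whole Brillouin zone, and also on the shell $\varepsilon_k=E$ alone.

The shell version shows that $\psi_\eta=(\eta+\mathcal C)^{-1}v$ is bounded by $C/\gamma$. Also $\sigma_B(\eta)\ge(v,v)_w/(\eta+\|\mathcal C\|)$ and $\sigma_B(0)-\sigma_B(\eta)=\eta(\psi_0,\psi_\eta)_w$. This proves Eq. (9).

Now let $\chi_E=(\eta+\mathcal C_E)^{-1}v$ on the whole zone. Then $\chi_E=(v+\mathcal K_E\chi_E)/(\eta+\nu_E)$ is a quotient of trigonometric polynomials of bounded degree. The numerator is $O(1)$, and the denominator is $\asymp\eta+\gamma\rho(E)$.

Let $\|\cdot\|_*$ be the supremum over a sufficiently thin fixed complex strip around the zone. We obtain

$$
\|\chi_E\|_*\lesssim\frac1{\gamma\rho(E)},\qquad\|\chi_E-\chi_{E'}\|_\infty\lesssim\frac{(|E-E'|+h)\,\varpi(E)}{\gamma\rho(E)\rho(E')}. \tag{A.6}
$$

The second bound follows from $(\eta+\mathcal C_{E'})(\chi_E-\chi_{E'})=(\mathcal C_{E'}-\mathcal C_E)\chi_E$, using Eqs. (A.2) and (A.5).

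## Appendix B. The small cell: proof of Proposition 2

Throughout this appendix $z=E+ih/2$, and

$$
d_h(x)=\frac{h/2\pi}{x^2+h^2/4},\qquad\tilde\rho_k=(6-|\varepsilon_k|+h)^{1/2},\qquad\varpi_k=\varpi(\varepsilon_k).
$$

Note that $d_h*d_h=d_{2h}$.

### B.1 Sums over the grid

We use two facts that follow from (6).

**(G1)** Each of $d_h(\varepsilon_k-E)$, $|\varepsilon_k-E|+h$, $\tilde\rho_k$ and $\varpi_k$ changes by a bounded factor across one cell of the momentum grid. Grid averages of their products and quotients are therefore comparable to the corresponding integrals. For example, $\varpi/\tilde\rho$ has bounded average.

**(G2)** If a function is analytic and bounded by $A$ for $|\operatorname{Im}k_i|\le ch$, its grid average differs from its integral by at most $CAe^{-chL}\le Ah^2$. Indeed, the difference is the sum of its Fourier coefficients on $L\mathbb Z^3\setminus\{0\}$.

Let $m^L(z)$ and $\theta^L(z)$ be formed from the clean resolvent of the cell. By (G2), $m^L(z)=m(z)+O(h)$. Put

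$$
\xi=\theta^L-\mathbb E\theta^L,\qquad\Gamma_E(k,k')=\mathbb E|\xi(k',k)|^2.
$$

For $E\in I$, the matrix $m^L(z)$ is within $C(c_0+h)^{1/2}$ of $m$ at the nearest band energy. For small $c_0,h_0$, conditions (H2), (H3) and Eq. (A.3) give $\|\theta^L\|\lesssim\|V\|$ and

$$
\Gamma_E\asymp\gamma,\qquad\Gamma_E=S_{E_1}+O\big(\gamma(|E-E_1|+h)\varpi(E_1)\big)\quad\text{for }|E_1|\le6. \tag{B.1}
$$

For every real $E$ we have $\theta^L=-V+VG_VV$, where $G_V$ is the resolvent with one scatterer. Thus $\|\theta^L\|\lesssim\|V\|/h$ and $\|\mathbb E\theta^L\|\lesssim\gamma/h$. The spectral theorem also gives $\int dE\,\mathbb E\|VG_VV\|^2\lesssim\gamma/h$.

### B.2 Reduction to single scattering

Define

$$
W(k,k')=2\pi\int dE\,\Gamma_E(k,k')\,d_h(\varepsilon_k-E)\,d_h(\varepsilon_{k'}-E), \tag{B.2}
$$

and $(Q_1\chi)(k)=L^{-3}\sum_{k'}W(k,k')[\chi(k)-\chi(k')]$.

Outside $I$, the product of the two Lorentzians is at most $Ch^2(1+E^2)^{-2}$. By the last bound of Section B.1, these energies contribute $O(\gamma h)$ to $W$. Hence

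$$
c\gamma\int_IdE\,d_h(\varepsilon_k-E)\,d_h(\varepsilon_{k'}-E)\le W(k,k')\le C\gamma\,d_{2h}(\varepsilon_k-\varepsilon_{k'}). \tag{B.3}
$$

We claim that

$$
\|Q-Q_1\|_{\infty\to\infty}\lesssim\gamma h^{3/2}. \tag{B.4}
$$

Reality of $H$ and (H1) make $\mathbb E|\langle k'|e^{-itH}|k\rangle|^2$ even in $t$. With $G=(H-z)^{-1}$, Plancherel's theorem then gives

$$
P(k,k')=\frac h{2\pi}\int dE\,\mathbb E|\langle k'|G|k\rangle|^2.
$$

Multiplication by $H-z$ verifies the identity

$$
G|k\rangle=\frac1{\varepsilon_k-z}\Big(|k\rangle+G_0\sum_x\theta_x^L|k\rangle-GZ\Big),\qquad Z=\sum_{y\ne x}V_yG_0\theta_x^L|k\rangle .
$$

Split $\theta_x^L=\xi_x+\mathbb E\theta^L_x$ in $Z$. Terms of the first kind are orthogonal unless they have the same set $\{x,y\}$. Terms of the second kind are orthogonal for different $y$. Each site lies in $|\Lambda|$ translates of $\Lambda$, so

$$
\mathbb E\|Z\|^2\lesssim\gamma h^{-2}\big(\mathbb E\|\xi\|^2+\|\mathbb E\theta^L\|^2\big)\lesssim\gamma^2h^{-4}.
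$$

Use the norm whose square is $\frac h{2\pi}\int dE\,\mathbb E\|\cdot\|^2$. In this norm, the term of $G|k\rangle$ containing $Z$ is $O(\gamma h^{-3})$.

The operator $\sum_x\mathbb E\theta^L_x$ conserves momentum. So for $k'\ne k$, the component along $|k'\rangle$ of the remaining terms has squared norm exactly $W(k,k')/(hL^3)$. These squares sum to $O(\gamma/h)$. By Cauchy-Schwarz,

$$
\sum_{k'\ne k}\big|hP(k,k')-L^{-3}W(k,k')\big|\lesssim h\cdot\gamma h^{-3}\big((\gamma/h)^{1/2}+\gamma h^{-3}\big)\lesssim\gamma h^{3/2},
$$

where we used $\gamma\le h^8$. The rows of $Q$ and $Q_1$ sum to zero, so Eq. (B.4) follows.

### B.3 Stability

The lower bound in Eq. (B.3) is even in $k'$. By (G1), its average over $k'$ is at least $c\gamma\tilde\rho_k$. On odd functions, $Q_1$ is therefore multiplication by a function at least $c\gamma\tilde\rho_k$, plus a collision operator with nonnegative rates.

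A real odd $\chi$ attains the value $\|\chi\|_\infty$ at some $k$. There $(\eta+Q_1)\chi(k)\ge c\gamma\tilde\rho_k\|\chi\|_\infty$. Since $\tilde\rho_k\ge h^{1/2}$, Eq. (B.4) allows us to replace $Q_1$ by $Q$ for small $h_0$. Thus $\eta+Q$ is invertible on odd functions, and

$$
\|(\eta+Q)^{-1}\chi\|_\infty\lesssim\gamma^{-1}\|\chi/\tilde\rho\|_\infty. \tag{B.5}
$$

In particular, $\psi$ and $(\eta+Q)^{-1}u$ are bounded by $C/\gamma$.

### B.4 Consistency

Let $\chi$ be real on the zone and analytic in the fixed strip. Let $|E_1|\le6$ and $|E_1-\varepsilon_k|\le h$. Then

$$
|(Q_1\chi)(k)-(\mathcal C_{E_1}\chi)(k)|\lesssim\gamma h\log(1/h)\,\varpi_k\,\|\chi\|_* . \tag{B.6}
$$

To prove this, insert Eq. (B.2). Energies outside $I$ contribute $O(\gamma h\|\chi\|_*)$. For $E\in I$ make three replacements:

1. the sum over $k'$ by an integral, using (G2);
2. $d_h(\varepsilon_{k'}-E)$ by $\delta(\varepsilon_{k'}-E_1)$, using Eq. (A.2);
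3. $\Gamma_E$ by $S_{E_1}$, using Eq. (B.1).

Their total error is at most $C\gamma(|E-\varepsilon_k|+h)\varpi_k\|\chi\|_*$. Now integrate against $d_h(\varepsilon_k-E)$. This Lorentzian has mass $1-O(h)$ on $I$, and $\int_{|x|\le C}d_h(x)(|x|+h)dx\lesssim h\log(1/h)$. This gives Eq. (B.6).

### B.5 Comparison with the Boltzmann solution

Let $E(k)$ be the point of $[-6+h,6-h]$ nearest to $\varepsilon_k$, so that $\rho(E(k))\asymp\tilde\rho_k$. Define the odd function $\tilde\psi(k)=\chi_{E(k)}(k)$. Its residual $r=(\eta+Q)\tilde\psi-v$ is

$$
\begin{aligned}
r(k)={}&[(Q-Q_1)\tilde\psi](k)+[(Q_1-\mathcal C_{E(k)})\chi_{E(k)}](k)\\
&+L^{-3}\sum_{k'}W(k,k')\big[\chi_{E(k)}(k')-\chi_{E(k')}(k')\big].
\end{aligned}
$$

The first term is $O(h)$, by Eqs. (A.6) and (B.4). The second is at most $Ch\log(1/h)\varpi_k/\tilde\rho_k$, by Eq. (B.6). By Eqs. (A.6), (B.3) and (G1), the third is at most

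$$
C\frac{\varpi_k}{\tilde\rho_k}\int_{-6}^6dE'\,d_{2h}(\varepsilon_k-E')\,(|\varepsilon_k-E'|+h)\lesssim h\log(1/h)\frac{\varpi_k}{\tilde\rho_k}.
$$

Here the density of states has cancelled the factor $1/\tilde\rho_{k'}$.

So the grid average of $|r|$ is $O(h\log(1/h))$. Since $Q$ is symmetric, Eq. (B.5) gives

$$
|\langle u,\tilde\psi-\psi\rangle|=|\langle(\eta+Q)^{-1}u,r\rangle|\lesssim\gamma^{-1}h\log(1/h).
$$

By Eq. (A.6), the function $u\tilde\psi$ varies by at most $Ch\varpi_k/(\gamma\tilde\rho_k)$ across the grid cell of $k$. Its grid average therefore equals its integral up to $O(h/\gamma)$.

Also $\tilde\psi=\psi_\eta$ outside a set of measure $O(h^{3/2})$, on which $|u\tilde\psi|+|u\psi_\eta|\lesssim1/\gamma$. Hence $\langle u,\tilde\psi\rangle=\sigma_B(\eta)+O(h/\gamma)$.

Finally, Eq. (3) gives $\|b-Pu\|_\tau\lesssim\gamma^{1/2}\le h$, and $u-Pu=Qu/h=O(\gamma/h)$. So $\hat\sigma(\eta)=\langle u,\psi\rangle+O(h/\gamma)$. ∎

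## Appendix C. The infinite system: proof of Proposition 3

We approximate the resolvent by a sum over paths that never revisit a scatterer. The separation of ladder and crossing terms, and the use of a shorter time scale for late collisions, follow the ideas of [12, 14]. We control the remainder by a quadratic identity, without expanding it further.

### C.1 The approximate resolvent

Fix $E\in I$ and put

$$
z=E+\frac{i\eta}2,\qquad N=\lceil\lambda^{9/10}\rceil,\qquad\eta'=\gamma e^{\lambda^{1/4}}.
$$

Let $z_n=z$ for $n\le N$, and $z_n=E+i\eta'/2$ for $N<n\le2N$.

We write $a\prec b$ if $a\le\exp(C\lambda^{19/20})\,b$. This factor is smaller than any fixed negative power of $\gamma$ as $\gamma\to0$. It absorbs $(2N)!$, $\lambda^{CN}$ and fixed powers of $\eta'/\gamma$. All estimates below are uniform in $E\in I$.

In this appendix $\bar\theta=\mathbb E\theta_E$ and $\xi=\theta_E-\bar\theta$. A subscript $y$ denotes the copy on $\Lambda+y$. Define

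$$
M_n(k)=\frac1{\varepsilon_k-\bar\theta(k,k)-z_n},\qquad
T_n=\sum_{x_1,\dots,x_n\ \rm distinct}M_n\xi_{x_n}M_{n-1}\cdots\xi_{x_1}M_0,
$$

and $\Psi=\sum_{n=0}^{2N}T_n$. Write $M=M_0$.

By Eq. (A.4), $|M_n|\le1/\operatorname{Im}z_n$. The kernels of the $M_n$ decay exponentially, so all sums converge absolutely. Paths with different sets of sites are orthogonal under $\mathbb E$.

Let $T_n^{(y)}$ be the sum over paths avoiding $y$, and define $\Psi^{(y)}$ likewise. Then $T_n^{(y)}$ is the average of $T_n$ over $V_y$, and

$$
T_n=M_n\sum_y\xi_yT_{n-1}^{(y)}.
$$

Each set of $n$ sites occurs for $n$ values of $y$. Apply this recursion to $\delta_0$, and use Cauchy-Schwarz, independence and Jensen's inequality. This gives

$$
\|T_n\|_\tau^2\le Cn\gamma\,\|M_n\|_\tau^2\,\|T_{n-1}\|_\tau^2. \tag{C.1}
$$

### C.2 Estimates for the propagators

Since $|\varepsilon_k-z_n|\le|M_n|^{-1}+C\gamma$, we have

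$$
|M_n(k)|\lesssim\frac{\sqrt\lambda}{|\varepsilon_k-z|},\qquad\|M_n\|_\tau^2\lesssim\frac{\lambda^{3/2}}\gamma,\qquad\|M_n\|_\tau^2\lesssim\frac1{\eta'}\quad(n>N). \tag{C.2}
$$

For $n>N$, the factor in Eq. (C.1) is thus at most $e^{-\lambda^{1/4}/2}$. As $N\lambda^{1/4}\gg\lambda$, it follows that

$$
\|T_n\|_\tau^2\prec\gamma^{-1},\qquad\sum_{n>N}\|T_n\|_\tau\le\|T_N\|_\tau,\qquad\|T_{2N}\|_\tau^2\le\gamma. \tag{C.3}
$$

**Smooth test functions.** Write

$$
M_n=i\int_0^\infty e^{-it(\varepsilon_k-E)}\,e^{it\bar\theta(k,k)-t\operatorname{Im}z_n}\,dt.
$$

The last exponential differs from one by $\prec\min(\gamma t,1)$ in $C^6$. The decay in Eq. (A.1) gives

$$
\Big|\int dk\,aM_n-F_a(E)\Big|\prec\gamma^{1/2}\|a\|_{C^6}. \tag{C.4}
$$

In particular, the block of $M_n$ on $\Lambda$ differs from $m(E)$ by $\prec\gamma^{1/2}$.

By Eq. (A.4), $|M|^2=2\operatorname{Im}M/(\eta+\nu_E)$. Also $\|(\eta+\nu_E)^{-1}\|_{C^6}\prec\gamma^{-1}$. Hence

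$$
\Big|\int dk\,a|M|^2-2\pi\int dk\,\frac{a\,\delta(\varepsilon_k-E)}{\eta+\nu_E}\Big|\prec\gamma^{-1/2}\|a\|_{C^6}. \tag{C.5}
$$

**Spatial spreading.** Let $[g]_4$ be the $\ell^4$ norm of the Fourier coefficients of $g$. Since $[g]_4^2=\|g*g\|_{L^2}$, the inequality $|g|\le g'$ implies $[g]_4\le[g']_4$. We claim that

$$
[M_n]_4\prec\gamma^{-1/8},\qquad[\,|M|^2]_4\prec\gamma^{-9/8}. \tag{C.6}
$$

The clean propagator satisfies $|e^{-itH_0}(x,0)|=\prod_i|J_{x_i}(2t)|$. For $n\ge0$ and $t\le n/6$ we have $|J_n(2t)|\le t^n/n!\le2^{-n}$. For all $s>0$,

$$
|J_n(s)|\le|s^2-a_n^2|^{-1/4},
$$

where $a_0=0$ and $a_n^2=n^2-\frac14$ for $n\ge1$ [20]. This implies $\int_R^\infty|J_n(2t)|^3dt\lesssim R^{-1/2}$, uniformly in $n$. Splitting at $t=\max_i|x_i|/6$ and using Hölder's inequality gives

$$
\int_0^\infty|e^{-itH_0}(x,0)|\,dt\lesssim(1+|x|)^{-1/2}.
$$

The Fourier coefficients of $d_\eta(\varepsilon_k-E')$ obey this bound for every $E'$. Their squares sum to $O(1/\eta)$. Splitting the sum of fourth powers at $|x|=\eta^{-1/2}$ gives $[d_\eta(\varepsilon-E')]_4^4\lesssim\eta^{-1/2}$.

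Equation (C.6) now follows from Eq. (C.2) and

$$
\frac1{|\varepsilon-z|^2}=\frac{2\pi}\eta\,d_\eta(\varepsilon-E),\qquad\frac1{|\varepsilon-z|}\lesssim\int_{-7}^7\frac{d_\eta(\varepsilon-E')}{|E'-z|}\,dE'.
$$

Set $\kappa(x)=\max_n\|1_{\Lambda+x}M_n1_\Lambda\|_{\rm HS}^2$, where HS denotes the Hilbert-Schmidt norm. Equations (C.2) and (C.6) give

$$
\|\kappa\|_1\lesssim\lambda^{3/2}/\gamma,\qquad\|\kappa\|_\infty\le\|\kappa\|_2\prec\gamma^{-1/4}. \tag{C.7}
$$

### C.3 Evaluation of the paths

**Lemma 5.** *For $n\le N$ and $\varphi,\chi\in\{1,u,v\}$,*

$$
\frac\eta{2\pi}\tau(\varphi T_n\chi T_n^*)=\eta\int dk\,\delta(\varepsilon_k-E)\,\varphi\Big(\frac1{\eta+\nu_E}\mathcal K_E\Big)^n\frac{\chi}{\eta+\nu_E}+O(\gamma^{1/13}). \tag{C.8}
$$

*Proof.* Expand $\xi=\sum_\alpha\zeta_\alpha B_\alpha$ in finitely many orthonormal centred random variables $\zeta_\alpha$. The matrices $B_\alpha$ are deterministic, and $\sum_\alpha\|B_\alpha\|_{\rm HS}^2\lesssim\gamma$.

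For a list $\mathbf x$ of $n$ pairs $(x_i,\alpha_i)$, put $A_{\mathbf x}=MB_{\alpha_n,x_n}M\cdots B_{\alpha_1,x_1}M$. Independence gives

$$
\tau(\varphi T_n\chi T_n^*)=\sum_{\pi}\ \sum_{\mathbf x:\ x_i\ \rm distinct}\big(\varphi A_{\mathbf x}\,\chi\,A_{\pi\mathbf x}^*\big)(0,0),
$$

where $\pi$ runs over permutations of the list.

*Repeated sites.* We first drop the condition that the sites be distinct. The set of added lists is invariant under permutations. By Cauchy-Schwarz, it suffices to bound $\sum\|A_{\mathbf x}^*\varphi\delta_0\|^2$ over lists with $x_i=x_{i+r}$ for some $i$ and $r\ge1$.

The $r$ propagators between these two positions form a loop, whose sum is at most $\|\kappa\|_\infty\|\kappa\|_1^{r-1}$. The added terms are therefore

$$
\prec\gamma^n\|\kappa\|_\infty\|\kappa\|_1^n\prec\gamma^{-1/4}.
$$

*Crossings.* The unrestricted sum for a given $\pi$ is an integral over momenta $p_0,\dots,p_n$. The momenta in the adjoint factor satisfy $q_0=p_0$, and their increments are the increments of $p$ in permuted order. So the map $p\mapsto q$ preserves measure. The term is bounded by

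$$
C(C\gamma)^n\int dp\,\Phi(p)\Phi(q),\qquad\Phi(p)=\prod_{l=0}^n|M(p_l)|.
$$

Suppose that $\pi$ is not the identity, and let $i$ be the first position it changes. Then $q_i=p_{i-1}+p_l-p_{l-1}$ for some $l>i$. Let $\Omega=\{k:|\varepsilon_k-E|\le\gamma^{5/6}\}$, a set of measure $O(\gamma^{5/6})$.

Integrating in the variables $q$ and using Eq. (C.2), we get

$$
\int_{q_i\notin\Omega}\Phi(q)^2\prec\gamma^{-n-5/6}.
$$

On the complementary region, integrate first over $p_l$ and $p_{l-1}$. Cauchy-Schwarz and Eq. (C.6) give

$$
\int_{q_i\in\Omega}\Phi(p)^2\le\|M\|_\tau^{2(n-1)}\,|\Omega|^{1/2}\,[\,|M|^2]_4^2\prec\gamma^{-n-5/6}.
$$

Also $\int\Phi^2\prec\gamma^{-n-1}$. Applying Cauchy-Schwarz on each region shows that all non-identity permutations together contribute $\prec\gamma^{-11/12}$.

*The ladder.* The identity permutation gives

$$
\int dp\,\varphi(p_n)\chi(p_0)\prod_{l=0}^n|M(p_l)|^2\prod_{l=1}^n\mathbb E|\xi(p_l,p_{l-1})|^2 .
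$$

Apply Eq. (C.5) to one variable at a time, and use $\mathbb E|\xi|^2=S_E+O(\gamma^2)$. At each step the other variables are integrated against positive measures of mass at most $C\lambda^{3/2}/\gamma$. The total error is $\prec\gamma^{-1/2}$.

Multiplying the three errors by $\eta\le\gamma$ proves the lemma. ∎

Since $\nu_E\lesssim\gamma$ and $\eta\ge\gamma/\sqrt\lambda$, the operator $(\eta+\nu_E)^{-1}\mathcal K_E$ has sup norm at most $1-c/\sqrt\lambda$. So the main terms in Eq. (C.8) sum to the Neumann series for $(\eta+\mathcal C_E)^{-1}$, with a tail $O(e^{-c\lambda^{2/5}})$. Taking $\varphi=\chi=1$ also gives

$$
\eta\|T_N\|_\tau^2\lesssim e^{-c\lambda^{2/5}}. \tag{C.9}
$$

### C.4 The remainder

Decompose

$$
T_n=T_n^{(y)}+M_n\xi_yT_{n-1}^{(y)}+Z_{n,y},
$$

where $Z_{n,y}$ collects the paths with $x_i=y$ for some $i<n$. We have

$$
H-z=M_n^{-1}+(z_n-z)+\sum_y(V_y+\bar\theta_y).
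$$

By Eq. (A.3), $\xi+V+\bar\theta=-Vm\xi-Vm\bar\theta$, with $m=m(E)$. Apply $H-z$ to each $T_n$ and sum. The result is $(H-z)\Psi=1+R$, where

$$
R=\frac{i(\eta'-\eta)}2\sum_{n>N}T_n+\sum_y\big(V_yX_y+\bar\theta_yX_y'\big),
$$

$$
X_y=T_{2N}^{(y)}+\sum_{n=1}^{2N}\Big\{\big[(M_n-m_y)\xi_y-m_y\bar\theta_y\big]T_{n-1}^{(y)}+Z_{n,y}\Big\},
$$

$$
X_y'=T_{2N}^{(y)}+\Psi-\Psi^{(y)}.
$$

Put $e(X)=\mathbb E\|1_\Lambda X\|_{\rm HS}^2$. By Jensen's inequality, $e(T_n^{(0)})\le e(T_n)=|\Lambda|\,\|T_n\|_\tau^2$.

Each path in $1_\Lambda Z_{n,0}$ contains a loop with $r\ge2$ propagators. The sum over this loop is at most $\|\kappa\|_2^2\|\kappa\|_1^{r-2}$. At most $n!$ paths share a set of sites, so Eq. (C.7) gives

$$
e(Z_{n,0})\le n\,n!\,(C\gamma)^n\|\kappa\|_2^2\|\kappa\|_1^{n-1}\prec\gamma^{1/2}.
$$

For the other terms use Eqs. (C.3), (C.4) and the independence of $\xi_0$ and $T_{n-1}^{(0)}$. This yields

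$$
e(X_0)\prec\gamma^{1/2},\qquad e(\Psi-\Psi^{(0)})\prec1,\qquad e(X_0')\prec1. \tag{C.10}
$$

Now let $G=(H-z)^{-1}$ and $F=G-\Psi$, so that $(H-z)F=-R$. Multiply by $F^*$, take $\tau$, and take the imaginary part. This gives $\frac\eta2\|F\|_\tau^2\le|\tau(F^*R)|$.

Translation invariance gives $\tau(F^*\sum_yV_yX_y)=\mathbb E\operatorname{Tr}(F^*V_0X_0)$, and similarly for $X'$. Therefore

$$
\frac\eta2\|F\|_\tau^2\le\eta'\|F\|_\tau\|T_N\|_\tau+e(V_0F)^{1/2}e(X_0)^{1/2}+C\gamma\|F\|_\tau\,e(X_0')^{1/2}. \tag{C.11}
$$

The point is to keep $V_0$ next to $F$. For every realization, $\int_{\mathbb R}GG^*dE=2\pi/\eta$. Hence

$$
\int_Ie(V_0G)\,dE\le\frac{2\pi}\eta\,\mathbb E\|V\|_{\rm HS}^2\prec1 .
$$

Also $e(V_0\Psi)\lesssim\gamma\,e(\Psi^{(0)})+e(\Psi-\Psi^{(0)})\prec1$, and $\int_I\|F\|_\tau^2dE\prec\gamma^{-1}$.

By Eq. (C.10), the last two terms of Eq. (C.11) have integral $\prec\gamma^{1/4}$ over $I$. The first term is at most $\frac\eta4\|F\|_\tau^2+(\eta'/\eta)^2\,\eta\|T_N\|_\tau^2$. Since $(\eta'/\eta)^2\le\lambda e^{2\lambda^{1/4}}$, Eqs. (C.3) and (C.9) give

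$$
\eta\int_I\Big\|G-\sum_{n\le N}T_n\Big\|_\tau^2\,dE\lesssim e^{-c\lambda^{2/5}}. \tag{C.12}
$$

### C.5 Conductivity

Outside $I$ use $G=G_0-GUG_0$ and $\|G_0\|\lesssim(1+|E|)^{-1}$. This gives

$$
\eta\int_{\mathbb R\setminus I}\|G\|_\tau^2\,dE\lesssim\eta+\|U\|_\tau^2\lesssim\gamma .
$$

By Eqs. (2) and (3), $\eta\sigma(\eta)=\langle v,\mathcal D_\eta u\rangle+O(\gamma^{1/2})$. By Plancherel's theorem, $\langle v,\mathcal D_\eta u\rangle$ is the mean of

$$
\frac\eta{2\pi}\int_{\mathbb R}\tau(\varphi G\chi G^*)\,dE
$$

over the two choices $(\varphi,\chi)=(u,v)$ and $(v,u)$.

Restrict this integral to $I$. Replace $G$ by $\sum_{n\le N}T_n$, using Eq. (C.12) and $\eta\int\|G\|_\tau^2dE=2\pi$. Terms with different $n$ are orthogonal, so Lemma 5 applies term by term. For either choice of $(\varphi,\chi)$ the result is $\eta\sigma_B(\eta)+O(e^{-c\lambda^{2/5}})$.

Dividing by $\eta\ge\gamma/\sqrt\lambda$, and using $\sqrt\lambda\,e^{-c\lambda^{2/5}}\lesssim e^{-\lambda^{1/3}}$, proves Proposition 3. ∎
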